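\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,wasysym,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\NN{{\mathbb N}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{{\mathfrak m}}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\fa{{\mathfrak a}}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Sat{Sat}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\supp{supp}
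\DeclareMathOperator\length{length}
\def\endrk{\hfill$\hexagon$}

\begin{document}

\title{Mesoprimary decomposition by evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E40, 13A02. Secondary: 13F65, 13P99.}

\begin{abstract}
Matusevich and O'Neill showed that the witnesses of a graded binomial ideal can be found by setting the cellular variables to $1$, provided that the degrees of those variables form a basis. This hypothesis admits only monomial mesoprimes. We extend the method to every binomial ideal, every set of cellular variables and every field. Witnesses, coprincipal components and socles are computed from evaluated ideals, together with lattices read off a graph in the remaining variables. We deduce an exact test for a family of coprincipal components to decompose the ideal, a mesoprimary decomposition that needs only some of the essential witnesses, and, over an algebraically closed field of any characteristic, an explicit minimal binomial primary decomposition. For a toral mesoprime, one point on each irreducible component suffices. We also show that the original statement on essential witnesses extends unchanged precisely when the mesoprime at $1$ is toral and radical. In general, deciding whether a toral witness is essential encodes local ideal membership.
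\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

An ideal in a polynomial ring is \emph{binomial} if it has generators with at most two terms each. Eisenbud and Sturmfels~\cite{ES} proved that, over an algebraically closed field, such an ideal is an intersection of binomial primary ideals. Dickenstein, Matusevich and Miller~\cite{DMM} described these components by lattice points in characteristic zero. Kahle and Miller~\cite{KM} then found an intermediate decomposition that exists over any field. Its pieces, the \emph{coprincipal components}, are indexed by monomials called \emph{essential witnesses}. Each piece is attached to a \emph{mesoprime}, which is the sum of a lattice ideal in the variables indexed by some set $\sigma$ and the ideal generated by the other variables.

The witnesses of an ideal $I$ are defined through a congruence on $\ZZ^\sigma\times\NN^{\sigma^c}$, and finding them is the hard step of the construction. One would like to assign values $\nu$ to the variables indexed by $\sigma$, and work with the resulting ideal $I_\nu$ on the smaller monoid $\NN^{\sigma^c}$. For toral primary components in characteristic zero, this is done in \cite[Theorem~4.13]{DMM}, as corrected in \cite[Theorem~5.2]{MO}. For mesoprimary decomposition, the only such result we know is due to Matusevich and O'Neill \cite[Theorem~5.10]{MO}. They assume that $I$ is positively graded by a matrix $A$, that the columns indexed by $\sigma$ form an invertible matrix $A_\sigma$, and that $\nu=(1,\dots,1)$. They conclude that $I$ and $I_\nu$ have the same witnesses and the same essential witnesses. Invertibility forces every lattice involved to be zero. Their stated aim was a theorem for all toral mesoprimes, which they left open.

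Here we treat all mesoprimes, toral or not, over any field and with no grading required. After the background in Section~\ref{s:background}, we show in Section~\ref{s:witness} that evaluation at any zero of a mesoprime computes the monomials of the coprincipal component, and we give an exact criterion for witnesses (Theorem~\ref{t:witness}). Section~\ref{s:socle} contains the central result, Theorem~\ref{t:socle}, which computes the socle at every prime from an explicit filtration of an evaluated ring. We call the minimal monomials of socle elements \emph{prime witnesses}. They are essential, and the remaining essential witnesses can all be discarded. More precisely, we determine which families of coprincipal components intersect to $I$ (Theorem~\ref{t:criterion}), and we obtain a minimal binomial primary decomposition with no unspecified large exponents (Corollary~\ref{c:primary}). Section~\ref{s:toral} characterizes essential witnesses in general and gives the theorem for toral mesoprimes (Theorem~\ref{t:toral}). The result of Matusevich and O'Neill is the case $\ker A_\sigma=0$.

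Several of our tools come from earlier work. Graphs on lattice points are used in this way in~\cite{DMM}, passing to a function field is familiar from~\cite{GTZ}, and testing an intersection on socles is the principle of \cite[Lemma~5.6]{KMO}. Redundant witnesses are removed by other means in \cite[Section~16]{KM} and, for congruences, in~\cite{ON}. Ojeda~\cite{Oj} constructs a canonical minimal binomial primary decomposition in characteristic zero by minimizing indices of nilpotency. Eser and Matusevich~\cite{EM} give an explicit, possibly redundant, primary decomposition of a cellular binomial ideal in any characteristic.

The most direct extension of \cite[Theorem~5.10]{MO} would be a positive answer to the following question.
\begin{quote}
Is a monomial with toral mesoprime an essential witness for $I$ exactly when it is an essential witness for $I_\nu$ at some zero $\nu$ of its lattice ideal?
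\end{quote}
The answer is yes when the lattice ideal at the monomial $1$ is toral and radical. In Section~\ref{s:limits} we construct a counterexample for every other choice of that lattice ideal, and show that no rule based on these evaluations can decide essentiality. This is why prime witnesses are needed. Here is a small instance.

\begin{example}\label{e:intro}
Let $\sigma$ index the variables $t_0,t_1$, let $\mm=\<y_1,y_2,y_3,z\>$, and set
\[
I=\<(t_0-t_1)z,\ y_1^2-y_1y_2,\ t_0y_1y_2-t_1y_2^2,\ y_3(y_1-z),\ y_1z,\ y_2z,\ z^2,\ y_2y_3,\ y_3^2\>+\mm^3 .
\]
The mesoprime at $z$ is $\<t_0-t_1\>+\mm$, which is toral for the standard grading. If $t_0$ and $t_1$ are given the same nonzero value, then $\mm$ annihilates $z-y_1+y_2$. Thus $z$ is essential for every such evaluation.

If $z$ were essential for $I$, then after inverting $t_0,t_1$ the ideal $\mm$ would annihilate some element $\alpha z+\alpha_1y_1+\alpha_2y_2+\alpha_3y_3$ with Laurent coefficients and $\alpha z\ne0$. Multiplying by $y_1$ and $y_2$ gives $\alpha_1+\alpha_2=0=t_1\alpha_1+t_0\alpha_2$, so $\alpha_1=0$. Multiplying by $y_3$ now gives $\alpha\in\<t_0-t_1\>$, so $\alpha z=0$. Hence $z$ is not essential for $I$.
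\endrk
\end{example}

\section{Binomial ideals with inverted variables}\label{s:background}

In this section we recall the structure of lattice ideals and describe the effect of evaluation on a binomial quotient.

\subsection*{Conventions}
Throughout, $\kk$ is a field, $I$ is a binomial ideal in $S=\kk[x_1,\dots,x_n]$, and $\sigma$ is a subset of $\{1,\dots,n\}$ with complement $\sigma^c$. We write
\[
x_\sigma=\prod_{i\in\sigma}x_i,\qquad \mm=\<x_i\mid i\in\sigma^c\>,\qquad \Lambda=\kk[\ZZ^\sigma],\qquad R=(S/I)[x_\sigma^{-1}].
\]
The letters $u,v,w,r$ denote elements of $\NN^{\sigma^c}$, and $e_i$ is a standard basis vector. A \emph{term} is an element $\lambda x^a\in\Lambda$ with $\lambda\in\kk^*$. For an ideal $J\subseteq\Lambda$ we set $J^+=J\cap\kk[\NN^\sigma]$. For a prime $\pp\subset\Lambda$, the subscript $\pp$ denotes localization as a $\Lambda$-module.

\subsection*{Lattice ideals}
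The \emph{lattice ideal} of a subgroup $L\subseteq\ZZ^\sigma$ and a character $\rho:L\to\kk^*$ is $\<x^a-\rho(a)\mid a\in L\>\subset\Lambda$. The saturation of $L$ is $\Sat(L)=\QQ L\cap\ZZ^\sigma$.

\begin{theorem}[{\cite[Theorem~2.1 and Corollary~2.2]{ES}}]\label{t:ES}
Let $J$ be a proper binomial ideal of $\Lambda$.
\begin{enumerate}[(a)]
\item $J$ is the lattice ideal of a unique pair $(L,\rho)$, and is generated by a regular sequence of length $\rank L$. In particular, every associated prime of $J$ has height $\rank L$.
\item Let $\kk$ be algebraically closed of characteristic $p\ge0$. The minimal primes of $J$ are the lattice ideals of the extensions of $\rho$ to $\Sat(L)$. At each of them, the length of $\Lambda/J$ is the largest power of $p$ dividing $[\Sat(L):L]$, or $1$ if $p=0$.
\end{enumerate}
\end{theorem}

We also use that the saturation of a binomial ideal by a monomial is binomial \cite[Corollary~1.7]{ES}.

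\subsection*{Classes and evaluation}
Set $J_u=\ann_\Lambda(x^u)$, where $x^u$ is viewed in $R$. Write $u\sim v$ if $x^u=\gamma x^v\neq0$ in $R$ for some term $\gamma$. The equivalence classes $[u]$ of exponents of nonzero monomials are called \emph{classes}.

These data can be read off a graph with vertex set $\NN^{\sigma^c}$. Choose binomials generating $IS[x_\sigma^{-1}]$. Up to a term factor, each is a monomial $x^u$ or a difference $x^u-\gamma x^v$, where $\gamma$ is a term and possibly $u=v$. In the first case, \emph{mark} every vertex $u+r$. In the second, draw for every $r$ an edge from $u+r$ to $v+r$ with \emph{gain} $\gamma$. The gain of a walk is the product of the gains of its edges, with inverses for edges traversed backwards.

\begin{lemma}\label{l:classes}
If the connected component of $u$ has a marked vertex, then $J_u=\Lambda$. Otherwise $J_u$ is generated by the elements $\gamma-1$, where $\gamma$ is the gain of a closed walk at $u$. The classes are the components on which $J_u\ne\Lambda$, and
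\[
R=\bigoplus_{c\text{ \rm a class}}R_c,\qquad\text{where }R_{[u]}=\Lambda x^u\cong\Lambda/J_u .
\]
\end{lemma}

\begin{proof}
As a $\Lambda$-module, $R$ has one generator for each vertex, and one relation for each edge and each mark. It is therefore a direct sum over the components. In the component of $u$, the edges of a spanning tree express every generator as a term times $x^u$. Each remaining edge becomes a relation $(\gamma-1)x^u=0$, and each mark becomes $x^u=0$. Finally, two nonzero monomials agree up to a term exactly when they lie in the same summand.
\end{proof}

If $x^u\ne0$, then $J_u$ is thus a lattice ideal. We denote its lattice by $L_u$, and call $J_u^++\mm$ the \emph{mesoprime at $x^u$}. In particular, $J_0$ is the lattice ideal at the monomial $1$.

Write $u\preceq v$ if $x^v\in x^uR$, and $u\prec v$ if moreover $v\not\preceq u$. These relations descend to classes, and $u\preceq v$ implies $J_u\subseteq J_v$. Since $x^uR=\sum_r\Lambda x^{u+r}$, for $x^v\neq 0$ we have
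\begin{equation}\label{eq:order}
u\preceq v\iff u+r\sim v\text{ for some }r .
\end{equation}

A \emph{point} is an element $\nu\in(F^*)^\sigma$, where $F$ is an extension field of $\kk$. The \emph{generic point} of a prime $\pp\subset\Lambda$ is the image of $(x_i)_{i\in\sigma}$ in the residue field of $\pp$. Substituting $\nu$ for the variables indexed by $\sigma$ gives a binomial ideal $I_\nu\subseteq F[\NN^{\sigma^c}]$, with quotient $R_\nu=R\otimes_\Lambda F$. All our definitions apply to $I_\nu$, with no variables inverted and with $F$ in place of $\Lambda$.

\begin{lemma}\label{l:evaluate}
We have $x^v\notin I_\nu$ if and only if $\nu$ is a zero of $J_v$. In that case the class of $v$, and the set of $u$ with $u\preceq v$, are the same for $I$ and for $I_\nu$.
\end{lemma}

\begin{proof}
In the direct sum $R_\nu=\bigoplus_cR_c\otimes_\Lambda F$, the summand for $[v]$ is $F$ if $\nu$ is a zero of $J_v$, and is $0$ otherwise. This proves the statements about $x^v$ and its class. The last one follows from~\eqref{eq:order}.
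\end{proof}

\section{Witnesses and coprincipal components}\label{s:witness}

We now recall the ingredients of mesoprimary decomposition and evaluate them. The \emph{support} of $f=\sum_cf_c\in R$ is the set $\supp(f)$ of classes with $f_c\ne0$. We say that $w$ \emph{leads} $f$ if $[w]\in\supp(f)$ and no class $c\prec w$ lies in $\supp(f)$. The same words apply to other modules that are direct sums over classes, such as $R_\pp$ and $R_\nu$.

\begin{definition}\label{d:witness}
Let $x^w$ be nonzero in $R$.
\begin{enumerate}[(a)]
\item For $i\in\sigma^c$, an \emph{$i$-aide} for $x^w$ is an element $h=\gamma x^u\in R$, possibly zero, such that $\gamma$ is a term, $u\not\prec w$, $h\ne x^w$ and $x_ih=x_ix^w$.
\item $x^w$ is a \emph{witness} if it has an $i$-aide for every $i\in\sigma^c$.
\item $x^w$ is \emph{essential} if $w$ leads some $f\in R$ with $\mm f=0$.
\end{enumerate}
The \emph{weak} versions of these notions are obtained by replacing $\prec$ with the empty relation.
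\end{definition}

\begin{remark}\label{r:weak}
These are the notions of~\cite{KM}, as restated in \cite[Definitions~2.3 and~2.8]{KMO}, with one difference. Kahle and Miller also declare their key witnesses, which have one aide for all $i$ at the level of congruences, to be essential. Like~\cite{MO}, we do not.

The notions in \cite[Definitions~3.7 and~5.9]{MO} are the weak ones, with the monomials of a polynomial read in $R$. Although \cite[Proposition~3.8]{MO} identifies the two versions under a positive grading, they can differ, because divisibility is tested after inverting $x_\sigma$. For $I=\<y^2-ty\>$ with $t$ inverted, $y$ is a weak essential witness but is not a witness. We therefore cover both. Lemmas~\ref{l:aide}(a,b) and~\ref{l:local}, Theorem~\ref{t:witness}, and the results of Sections~\ref{s:toral} and~\ref{s:limits} also hold in weak form, with the same proofs.
\endrk
\end{remark}

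Call $w$ \emph{acyclic} if $x^w\ne0$ in $R$ and $w+r\not\sim w$ for all $r\ne0$. Then $[w]$ is an antichain in $\NN^{\sigma^c}$, so it is finite by Dickson's lemma. By~\eqref{eq:order}, only finitely many $u$ satisfy $u\preceq w$.

\begin{lemma}\label{l:aide}
Let $x^w$ be nonzero in $R$.
\begin{enumerate}[(a)]
\item $x^w$ has an $i$-aide if and only if $J_{w+e_i}\ne J_w$, or there is $u$ with $u\not\sim w$, $u\not\prec w$ and $u+e_i\sim w+e_i$.
\item If $x^w$ is essential, then it is a witness.
\item If $x^w$ is a witness, then $w$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $J_{w+e_i}=\Lambda$, then $0$ is an aide. If $J_w\subsetneq J_{w+e_i}\subsetneq\Lambda$, some term $\gamma$ has $\gamma-1\in J_{w+e_i}\smallsetminus J_w$, and $\gamma x^w$ is an aide. If $u$ is as stated, then some $\gamma x^u$ is an aide. Conversely, suppose $J_{w+e_i}=J_w$. Then $x_i$ is injective on $R_{[w]}$, so an aide lies outside $R_{[w]}$, and its exponent is the required $u$.

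(b) Let $w$ lead $f$, with $\mm f=0$. If $J_{w+e_i}=J_w$, then $x_if_{[w]}\ne0$. As $x_if=0$, another class $[u]\in\supp(f)$ has $u+e_i\sim w+e_i$. Now apply (a).

(c) Suppose $x^rx^w=\delta x^w$ for a term $\delta$, with $r_i>0$, and let $h=\gamma x^u$ be an $i$-aide. Then $x^rh=\delta x^w$, so $u\preceq w$. Since $u\not\prec w$, we get $h\in x^wR$. On this ideal $x^r$ acts as $\delta$, so $h=x^w$, a contradiction.
\end{proof}

\begin{lemma}\label{l:local}
$x^w$ is essential if and only if, for some minimal prime $\pp$ of $J_w$, the exponent $w$ leads an element of $R_\pp$ annihilated by $\mm$.
\end{lemma}

\begin{proof}
The sum $R'=\bigoplus_{c\not\prec w}R_c$ is an ideal of $R$. Let $\pi:R'\to R_{[w]}$ be the projection, and define
\begin{equation}\label{eq:mu}
\mu:R'\to R^{\sigma^c},\qquad f\mapsto(x_if)_{i\in\sigma^c}.
\end{equation}
Being essential means that $\pi(\ker\mu)\ne0$. Since $J_w$ has no embedded primes, this can be tested after localizing at its minimal primes. Kernels and images commute with localization.
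\end{proof}

\begin{definition}[{\cite[Section~12]{KM}, \cite[Definition~3.9]{MO}}]
Let $M_w(I)=\<x^u\mid u\not\preceq w\>\subseteq S$. The \emph{coprincipal component} of $I$ at $x^w$ is
\[
W^\sigma_w(I)=\big((I+J_w^+):x_\sigma^\infty\big)+M_w(I).
\]
A binomial ideal $W$ is \emph{$\sigma$-cellular} if $x_\sigma$ is a nonzerodivisor and $\mm$ is nilpotent modulo $W$. It is \emph{mesoprimary} if, in addition, $(W:m)\cap\kk[\NN^\sigma]$ is the same for all monomials $m\notin W$.
\end{definition}

\begin{lemma}\label{l:component}
Let $U$ be a nonempty finite set of acyclic exponents, $M=\bigcap_{w\in U}M_w(I)$, and $J$ a lattice ideal of $\Lambda$. Then $C=((I+J^+):x_\sigma^\infty)+M$ is binomial, contains a power of $\mm$, and is the kernel of
\[
S\longrightarrow R/(J+M)R=\bigoplus_{c\,\preceq\, w\text{ \rm for some }w\in U}R_c/JR_c .
\]
In particular, if $w$ is acyclic, then $W_w^\sigma(I)$ is mesoprimary, with mesoprime $J_w^++\mm$.
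\end{lemma}

\begin{proof}
The ideal $MR$ is the sum of the $R_c$ not displayed, and only finitely many $x^u$ lie outside $M$. Clearly $C$ lies in the kernel. Given an element of the kernel, delete its terms that lie in $M$. The remainder maps into the sum of the displayed $R_c$, hence into $JR$, whose preimage is $((I+J^+):x_\sigma^\infty)$. For $U=\{w\}$ and $J=J_w$, every displayed summand is isomorphic to $\Lambda/J_w$, because $u\preceq w$ implies $J_u\subseteq J_w$.
\end{proof}

\begin{theorem}\label{t:witness}
Let $x^w$ be nonzero in $R$, and let $\nu$ be any zero of $J_w$.
\begin{enumerate}[(a)]
\item $M_w(I)$ and $M_w(I_\nu)$ are generated by the same monomials. Thus
\[
W_w^\sigma(I)=\big((I+J_w^+):x_\sigma^\infty\big)+M_w(I_\nu),
\]
and this ideal evaluates at $\nu$ to the coprincipal component of $I_\nu$ at $x^w$.
\item $x^w$ is a witness for $I$ if and only if, for each $i\in\sigma^c$, either $J_{w+e_i}\ne J_w$ or $x^w$ has an $i$-aide for $I_\nu$.
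\item If $J_w$ is radical, then $x^w$ is a witness for $I$ if and only if, for each $i\in\sigma^c$, it has an $i$-aide for $I_\eta$ at the generic point $\eta$ of some minimal prime of $J_w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{l:evaluate} and the vanishing of $J_w$ at $\nu$.

For (b), by Lemma~\ref{l:aide}(a) we need only consider $i$ with $J_{w+e_i}=J_w$. Then $x^{w+e_i}\notin I_\nu$, so the first alternative of that lemma fails for both ideals. If $u+e_i\sim w+e_i$ for either ideal, then $x^u\notin I_\nu$. Lemma~\ref{l:evaluate}, applied to $u$, $w$ and $w+e_i$, shows that the second alternative is the same for $I$ and $I_\nu$.

The proof of (b) treats each $i$ separately, so for (c) it remains to consider $i$ with $J_{w+e_i}\ne J_w$. Since $J_w$ is radical, one of its minimal primes does not contain $J_{w+e_i}$. At the generic point $\eta$ of that prime, $x_ix^w\in I_\eta$, so $0$ is an $i$-aide.
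\end{proof}

\section{Socles, prime witnesses and decompositions}\label{s:socle}

In this section we identify the witnesses that a decomposition needs, and compute them by evaluation.

\begin{conv}
Let $\pp$ be a prime of $\Lambda$, with residue field $\kappa$ and generic point $\eta$, and let $P=\pp^+S+\mm$. Every prime $P$ of $S$ arises in this way from a unique pair $(\sigma,\pp)$, with $\sigma=\{i\mid x_i\notin P\}$. When $P$ varies, the other notation varies with it.
\end{conv}

Set $Z_P=\{f\in R_\pp\mid Pf=0\}$. A module annihilated by $P$ has the same localization at $\pp$ and at $P$, so $Z_P$ is the socle of $(S/I)_P$. It has finite dimension over $\kappa$, and is nonzero exactly when $P$ is associated to $I$.

\begin{definition}\label{d:prime}
The monomial $x^w$ is a \emph{$P$-witness} if $w$ leads an element of $Z_P$. A \emph{prime witness} is a $P$-witness for some $P$.
\end{definition}

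Define the \emph{level} of $u$ to be
\[
\ell(u)=\length\,(\Lambda/J_u)_\pp\in\NN\cup\{\infty\}.
\]
It is zero exactly when $x^u\in I_\eta$, and it is finite and positive exactly when $\pp$ is a minimal prime of $J_u$. Over an algebraically closed field, Theorem~\ref{t:ES}(b) gives its value in the latter case. As $u\preceq v$ implies $\ell(u)\ge\ell(v)$, the monomials of level at most $k$ span an ideal $N_k$ of $R_\eta$, and $N_0=0$. Let
\[
G_P=\bigoplus_{1\le k<\infty}N_k/N_{k-1},\qquad \soc G_P=\{f\in G_P\mid\mm f=0\}.
\]
Thus $G_P$ has a one-dimensional summand $R_c\otimes_\Lambda\kappa$ for each class $c$ of finite positive level. A variable acts on a monomial as it does in $R_\eta$ if the level is unchanged, and as zero if the level drops. In characteristic zero, lattice ideals are radical, so $G_P$ is just the ideal $N_1$ of $R_\eta$.

\begin{theorem}\label{t:socle}
There is a $\kappa$-linear isomorphism $\soc G_P\cong Z_P$ that preserves supports. Consequently, $P$ is associated to $I$ if and only if $\soc G_P\ne0$, and $x^w$ is a $P$-witness if and only if $w$ leads an element of $\soc G_P$.
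\end{theorem}

\begin{proof}
Let $H\subseteq R_\pp$ be the annihilator of $\pp$. It is the direct sum of the socles $H_c$ of the $\Lambda_\pp$-modules $(R_c)_\pp$. Since $Z_P$ is the annihilator of $\mm$ in $H$, it suffices to find an isomorphism $\phi:G_P\to H$ that respects classes and commutes with $x_i$ for $i\in\sigma^c$.

If $\ell(u)$ is $0$ or $\infty$, then $\pp$ is not associated to $J_u$ by Theorem~\ref{t:ES}(a), so $H_{[u]}=0$. Otherwise $(\Lambda/J_u)_\pp$ is an Artinian complete intersection. Its socle is one-dimensional, and so lies in every nonzero ideal. Choose $s_u\in\Lambda_\pp$ generating this socle, \emph{in such a way that $s_u$ depends only on the ideal $J_u\Lambda_\pp$}. Multiplication by $s_u$ induces an isomorphism $R_{[u]}\otimes_\Lambda\kappa\to H_{[u]}$. Let $\phi$ be the direct sum of these maps, so that $\phi(x^u)=s_ux^u$.

If $\ell(u+e_i)=\ell(u)$, the inclusion $J_u\Lambda_\pp\subseteq J_{u+e_i}\Lambda_\pp$ is an equality. Then $s_{u+e_i}=s_u$, and $x_i\phi(x^u)=\phi(x_ix^u)$. If $\ell(u+e_i)<\ell(u)$, the inclusion is strict, so $s_u\in J_{u+e_i}\Lambda_\pp$. Then $x_i\phi(x^u)=0$, and $x_ix^u$ is also zero in $G_P$.
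\end{proof}

If $x^w$ is a $P$-witness, then $\pp$ is a minimal prime of $J_w$. By Lemmas~\ref{l:local} and~\ref{l:aide}, every prime witness is therefore essential and acyclic. Only finitely many $\pp$ need to be tested, since there are only finitely many ideals $J_u$. Indeed, by Dickson's lemma, infinitely many would include an infinite strictly ascending chain.

\begin{example}
The levels cannot be omitted. In characteristic $p>0$, the ideals $\<t_0^p-t_1^p\>$ and $I=\<t_0^p-t_1^p,\ y(t_0-t_1)\>$ have the same evaluation at every point $(t_0,t_1)$. For $I$ and $P=\<t_0-t_1,y\>$, the monomial $1$ has level $p$ and all other powers of $y$ have level $1$. Hence $1$ is a $P$-witness for $I$, while the first ideal has no witnesses for this $\sigma$.
\endrk
\end{example}

\begin{theorem}\label{t:criterion}
Let $\mathcal W$ be a finite set of pairs $(\tau,w)$, where $\tau\subseteq\{1,\dots,n\}$ and $w\in\NN^{\tau^c}$ is acyclic. The following are equivalent.
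\begin{enumerate}[(a)]
\item $I=\bigcap_{(\tau,w)\in\mathcal W}W^\tau_w(I)$.
\item For every associated prime $P=\pp^+S+\mm_{\sigma^c}$ of $I$ and every nonzero $f\in\soc G_P$, there are $[u]\in\supp(f)$ and $(\sigma,w)\in\mathcal W$ with $u\preceq w$ and $\ell(u)=\ell(w)$.
\end{enumerate}
Here $\mm_{\sigma^c}$ is the ideal $\mm$ belonging to $\sigma$.
\end{theorem}

\begin{proof}
A nonzero submodule of $S/I$ has an associated prime, which is associated to $I$. So (a) holds if and only if, for each associated prime $P$, no nonzero element of $Z_P$ maps to zero in all the $(S/W^\tau_w(I))_P$. If $\tau\ne\sigma$, then $P$ is not associated to the $\tau$-cellular ideal $W_w^\tau(I)$, and the map on $Z_P$ is zero.

For $\tau=\sigma$, an element annihilated by $P$ vanishes at $P$ if and only if it vanishes at $\pp$. So we may use the map of Lemma~\ref{l:component}, localized at $\pp$. It respects classes and kills the summand $H_{[u]}$ when $u\not\preceq w$. When $u\preceq w$, it restricts the surjection $(\Lambda/J_u)_\pp\to(\Lambda/J_w)_\pp$ to the socle. For $0<\ell(u)<\infty$, this restriction is injective if $\ell(u)=\ell(w)$, and zero otherwise. Now apply Theorem~\ref{t:socle}.
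\end{proof}

The next statement sharpens \cite[Theorem~13.3]{KM}, which uses all essential witnesses.

\begin{corollary}\label{c:decomposition}
Every binomial ideal is the intersection of the coprincipal components at its prime witnesses. These components are mesoprimary, and at most $\sum_P\dim_\kappa\soc G_P$ of them suffice.
\end{corollary}

\begin{proof}
For each associated prime $P$, finitely many classes occur in the supports of elements of $\soc G_P$. Order them totally, refining $\prec$. The least class in the support of a nonzero element leads it, so consists of $P$-witnesses. By Gaussian elimination, exactly $\dim_\kappa\soc G_P$ classes occur in this way. One exponent from each satisfies Theorem~\ref{t:criterion}(b), with $u=w$. Adding the remaining prime witnesses does not change the intersection.
\end{proof}

The bound is attained by monomial ideals, where $\soc G_P$ is spanned by monomials and Theorem~\ref{t:criterion} requires each of them. We next extend \cite[Theorem~4.13]{DMM} and \cite[Theorem~5.2]{MO} to all associated primes and all characteristics.

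\begin{corollary}\label{c:primary}
Let $\kk$ be algebraically closed. For an associated prime $P$ of $I$, write $\pp$ as the lattice ideal of $(L,\chi)$. Let $q$ be the largest level of a $P$-witness, and let $\qq$ be the lattice ideal of $\chi$ restricted to $qL$. Set
\[
C_P=\big((I+\qq^+):x_\sigma^\infty\big)+\bigcap_{x^w\text{ \rm a $P$-witness}}M_w(I_\eta).
\]
Then $I=\bigcap_PC_P$ is a minimal primary decomposition into binomial ideals.
\end{corollary}

\begin{proof}
There are finitely many $P$-witnesses, since they form finitely many finite classes. By Theorem~\ref{t:ES}(b), $\pp$ is indeed a lattice ideal, and $q$ is $1$ or a power of the characteristic. So $\qq$ is generated by the elements $(x^a-\chi(a))^q$ with $a\in L$. It follows that $\sqrt\qq=\pp$ and $\qq\subseteq\pp^q$.

By Theorem~\ref{t:witness}(a) and Lemma~\ref{l:component}, $C_P$ is binomial and $S/C_P$ embeds in a direct sum of modules $\Lambda/(J_u+\qq)$, where $u\preceq w$ for some $P$-witness $x^w$. Each $J_u+\qq$ is a binomial ideal between $\qq$ and $\pp$, so it is $\pp$-primary by Theorem~\ref{t:ES}(a). Since $\mm$ is nilpotent modulo $C_P$, the ideal $C_P$ is $P$-primary.

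A nonzero $f\in Z_P$ is led by some $w$, and $x^w$ is a $P$-witness. As $\ell(w)\le q$, we have $\qq\subseteq\pp^q\subseteq J_w\Lambda_\pp$. Thus $f_{[w]}$ survives modulo $\qq$, and $Z_P$ injects into $(S/C_P)_P$. As in the proof of Theorem~\ref{t:criterion}, this gives $I=\bigcap_PC_P$. There is one component for each associated prime, so the decomposition is minimal.
\end{proof}

\section{Essential witnesses and toral mesoprimes}\label{s:toral}

We return to essential witnesses. In general, points must be replaced by their infinitesimal neighborhoods.

\begin{theorem}\label{t:essential}
Let $x^w$ be nonzero in $R$.
\begin{enumerate}[(a)]
\item $x^w$ is essential if and only if there is a minimal prime $\pp$ of $J_w$ such that, for all large $N$, the exponent $w$ leads an element of $R_\pp/\pp^NR_\pp$ annihilated by $\mm$.
\item If $J_w$ is radical and $x^w$ is essential for $I$, then it is essential for $I_\eta$ at the generic point $\eta$ of some minimal prime of $J_w$.
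\item If $J_0$ is radical and $\rank L_0=\rank L_w$, then the converse of {\rm(b)} holds, and $x^w$ is essential if and only if it is a prime witness.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x^w$ is essential, take $\pp$ and $f\in R_\pp$ from Lemma~\ref{l:local}. For $N\ge\ell(w)$, the ideal $\pp^N$ annihilates $(R_{[w]})_\pp$, so $w$ still leads $f$ modulo $\pp^N$. This proves one implication in (a). It also proves (b), where $\ell(w)=1$ and $R_\pp/\pp R_\pp=R_\eta$.

For the other implication, localize~\eqref{eq:mu} at $\pp$. The Artin--Rees lemma in the Noetherian ring $R_\pp$ gives $N_0$ such that
\[
\mu(R'_\pp)\cap\pp^NR_\pp^{\sigma^c}\subseteq\mu(\pp^{N-N_0}R'_\pp)\qquad\text{for }N\ge N_0 .
\]
Take $N\ge N_0+\ell(w)$ large, and lift the given element to $f\in R'_\pp$. Then $\pi(f)\ne0$, and $\mu(f)=\mu(f')$ for some $f'\in\pp^{\ell(w)}R'_\pp$. As $\pi(f')=0$, the element $f-f'$ is led by $w$ and annihilated by $\mm$. Lemma~\ref{l:local} applies.

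In (c), a minimal prime $\pp$ of $J_w$ contains $J_0$ and has the same height, so $\pp\Lambda_\pp=J_0\Lambda_\pp$. This ideal annihilates $R_\pp$. Hence $R_\pp=R_\eta$, and $Z_P$ is the annihilator of $\mm$ in this ring. Both claims follow from Lemma~\ref{l:local}.
\end{proof}

For toral mesoprimes, generic points can be replaced by points with coordinates in the base field.

\begin{conv}\label{conv:toral}
From now on, $\kk$ is algebraically closed of characteristic $p\ge0$, and $I$ is homogeneous for the grading by an integer $d\times n$ matrix $A$ with columns $A_i$. The grading need not be positive. Let $A_\sigma$ consist of the columns indexed by $\sigma$, and let $K=\ker_\ZZ A_\sigma$. Since $J_u$ is homogeneous, $L_u\subseteq K$. Following \cite[Definition~4.2]{MO}, a lattice ideal is \emph{toral} if its lattice has finite index in $K$. A \emph{toral prime} is the lattice ideal of a character of $K$.
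\end{conv}

The assumption on $\kk$ loses nothing for witnesses and essential witnesses. Extending the field does not change the graph of Lemma~\ref{l:classes}, and commutes with forming $\pi(\ker\mu)$.

\begin{lemma}\label{l:rescale}
Let $\pp$ be a toral prime with generic point $\eta$, and let $\nu\in(\kk^*)^\sigma$ be a zero of $\pp$. Over an algebraic closure $F$ of the residue field of $\pp$, a rescaling of the variables carries $I_\eta$ to $I_\nu$.
\end{lemma}

\begin{proof}
The character $a\mapsto\eta^a/\nu^a$ is trivial on $K$, so it factors through $A_\sigma\ZZ^\sigma$. Since $F^*$ is divisible, it extends to $\theta:\ZZ^d\to F^*$. Thus $\eta_i=\theta(A_i)\nu_i$ for $i\in\sigma$. If $h\in I$ is homogeneous of degree $\beta$, then
\[
h\big(\eta,(\theta(A_i)x_i)_{i\in\sigma^c}\big)=\theta(\beta)\,h\big(\nu,(x_i)_{i\in\sigma^c}\big).\qedhere
\]
\end{proof}

Rescaling preserves classes, monomial ideals and supports. Moreover, our conditions on socles concern the vanishing or injectivity of coordinate projections, so they are unaffected by field extension. We may therefore use $\nu$ in place of $\eta$ in all the preceding criteria.

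\begin{theorem}\label{t:toral}
Under Convention~\ref{conv:toral}, let $J_w$ be toral, with minimal primes $\pp_1,\dots,\pp_g$. Choose one zero $\nu_j\in(\kk^*)^\sigma$ of each $\pp_j$, and let $P_j=\pp_j^+S+\mm$.
\begin{enumerate}[(a)]
\item $W_w^\sigma(I)=((I+J_w^+):x_\sigma^\infty)+M_w(I_{\nu_j})$ for every $j$.
\item $x^w$ is a $P_j$-witness if and only if $w$ leads a socle element of $\bigoplus_{k\ge1}N_k/N_{k-1}$. Here $N_k\subseteq R_{\nu_j}$ is spanned by the $x^u$ for which $J_u$ is toral and the $p$-part of $[K:L_u]$ is at most $k$. If $p=0$, the condition is that $w$ leads a socle element of $R_{\nu_j}$ whose monomials all have toral mesoprimes.
\item If $J_w$ is radical, then $x^w$ is a witness for $I$ if and only if, for each $i\in\sigma^c$, it has an $i$-aide for some $I_{\nu_j}$.
\item If $J_0$ is toral and radical, then $x^w$ is essential for $I$ if and only if it is essential for some $I_{\nu_j}$.
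\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $J_u\subseteq\pp_j$. By Theorem~\ref{t:ES}, the level of $u$ at $\pp_j$ is the $p$-part of $[K:L_u]$ if $J_u$ is toral (read as $1$ when $p=0$), and is infinite otherwise. In view of Lemma~\ref{l:rescale}, the four parts follow from Theorems~\ref{t:witness}(a), \ref{t:socle}, \ref{t:witness}(c) and~\ref{t:essential}(b,c), respectively.
\end{proof}

\begin{remark}
If $K=0$, every proper $J_u$ is zero, hence toral and radical. Then $g=1$, and we may take $\nu_1=(1,\dots,1)$. The weak forms of (c) and (d) are then \cite[Theorem~5.10]{MO}. In characteristic zero, all the hypotheses of radicality are automatic.
\endrk
\end{remark}

\begin{example}
Let $p\neq2$. The ideal $I=\<t_0^2-t_1^2,\ y(t_0-t_1),\ y^2\>$ is offered in \cite[Remark~5.4]{MO} as an obstruction to evaluation. Its lattice ideal $J_0$ has two minimal primes. At $(1,1)$ the evaluation is $\<y^2\>$, with essential witness $y$. At $(1,-1)$ it is $\<y\>$, with essential witness $1$. Theorem~\ref{t:toral} gives $I=\<t_0-t_1,y^2\>\cap\<t_0^2-t_1^2,y\>$.
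\endrk
\end{example}

\begin{example}
None of the $g$ points can be skipped in general. Let $p\ne2$, and fix a Boolean formula in conjunctive normal form on $m$ variables, with truth values written as $\pm1$. For each clause $C$, take a variable $y_C$, and let $\epsilon_{C,j}$ be the values of its variables that falsify it. In the standard grading, set
\[
I=\<t_j^2-t_0^2\mid1\le j\le m\>+\<y_C(t_j-\epsilon_{C,j}t_0)\mid j\text{ occurs in }C\>+\mm^2 ,
\]
where $\mm$ is generated by the $y_C$. The minimal primes of $J_0$ have the zeros $\nu=(1,\epsilon)$, for $\epsilon\in\{\pm1\}^m$. We have $y_C\in I_\nu$ exactly when $\epsilon$ satisfies $C$. So $1$ is essential for $I_\nu$ exactly when $\epsilon$ satisfies the formula, which may happen at a single prescribed point. By Theorem~\ref{t:toral}(d), deciding whether $1$ is essential is NP-hard, even for these ideals.
\endrk
\end{example}

\section{The limits of evaluation}\label{s:limits}

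We now show that the hypothesis of Theorem~\ref{t:toral}(d) is sharp, and that the neighborhoods in Theorem~\ref{t:essential}(a) cannot be avoided. Fix a nonempty $\sigma$, a matrix $A_\sigma$ with kernel $K$, a lattice ideal $J\subset\Lambda$, and a toral prime $\pp\supseteq J$. We are free to adjoin the variables indexed by $\sigma^c$, and their columns of $A$.

\begin{theorem}\label{t:universal}
Let $f_0,\dots,f_m$ be nonzero elements of $\kk[K]\subseteq\Lambda$, where $m\geq0$. There are an $A$-homogeneous $\sigma$-cellular binomial ideal $I\supseteq\mm^3$ with $J_0=J$, and a variable $z$ that is a witness with mesoprime $\pp^++\mm$, such that the following hold.
\begin{enumerate}[(a)]
\item $z$ is essential for $I$ if and only if $f_0\in(J+\<f_1,\dots,f_m\>)\Lambda_\pp$.
\item For $N\ge1$, $z$ leads an element of $R_\pp/\pp^NR_\pp$ annihilated by $\mm$ if and only if $f_0\in(\pp^N+J+\<f_1,\dots,f_m\>)\Lambda_\pp$.
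\item If $f_0\in\pp$, then $z$ is essential for $I_\nu$ at every zero $\nu$ of $\pp$.
\end{enumerate}
If $A_\sigma$ defines a positive grading, then $A$ can be chosen to do so.
\end{theorem}

\begin{proof}
Write $f_j=\sum_k\gamma_{jk}$ as a sum of terms. Take a set $V$ of new variables, consisting of $z$ and one variable $z_{jk}$ for each of these terms. Consider the following linear forms in unknowns $\alpha,\alpha_{jk}$, which correspond to $z,z_{jk}$:
\begin{equation}\label{eq:forms}
\alpha_{j1}-\alpha_{jk}\quad(0\le j\le m,\ k\ge2),\qquad \sum_{j,k}\gamma_{jk}\alpha_{jk},\qquad E_*=\alpha-\alpha_{01}.
\end{equation}
Each form $E$ involves a subset $V_E\subseteq V$, and its coefficients $\gamma_{E,\zeta}$, for $\zeta\in V_E$, are terms of degree zero. Take a further variable $y_E$ for each form. Let $I$ be the contraction to $S$ of the ideal of $S[x_\sigma^{-1}]$ generated by
\begin{itemize}
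\item $J$ and $\pp z$;
\item all quadratic monomials in $V$, and all quadratic monomials in the $y_E$;
\item $y_E\zeta$ for $\zeta\in V\smallsetminus V_E$;
\item $y_E(\gamma_{E,\zeta}^{-1}\zeta-\gamma_{E,\xi}^{-1}\xi)$ for $\zeta,\xi\in V_E$.
\end{itemize}
Give all the new variables the degree of one fixed variable indexed by $\sigma$. Then $I$ is homogeneous and binomial, and positivity is preserved. Every cubic monomial in the new variables lies in $I$, so $I$ is $\sigma$-cellular.

Let $b_E\in R$ be the common value of $\gamma_{E,\zeta}^{-1}y_E\zeta$ for $\zeta\in V_E$. By Lemma~\ref{l:classes}, $R$ is the direct sum of the cyclic $\Lambda$-modules generated by $1$, the new variables, and the $b_E$. The annihilators of $z$ and $b_{E_*}$ are $\pp$, and all the others are $J$. The monomial $z$ is a witness: $-z_{01}$ is an aide for $y_{E_*}$, and $0$ is an aide for every other variable.

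Let $\fa$ be $0$ or $\pp^N$. The ring $(R/\fa R)_\pp$ is bigraded, by degree in $V$ and by degree in the $y_E$. So if $z$ occurs in an element annihilated by $\mm$, it occurs in such an element of the form
\[
h=\alpha z+\sum_{j,k}\alpha_{jk}z_{jk},\qquad\alpha\in\kappa,\quad\alpha_{jk}\in B=(\Lambda/(\fa+J))_\pp ,
\]
and then it leads $h$. The variables in $V$ annihilate $h$, and $y_Eh$ is $b_E$ times the value of the form $E$. Thus $\mm h=0$ if and only if $\alpha_{jk}=\alpha_j$ is independent of $k$, the relation $\sum_j\alpha_jf_j=0$ holds in $B$, and $\alpha$ is the residue of $\alpha_0$. A solution with $\alpha\ne0$ is one in which $\alpha_0$ is a unit of $B$. It exists exactly when $f_0\in\<f_1,\dots,f_m\>B$. This proves (b) and, by Lemma~\ref{l:local}, also (a). For (c), the element $z+\sum_kz_{0k}$ of $R_\nu$ is annihilated by $\mm$, because $f_0(\nu)=0$.
\end{proof}

\begin{corollary}\label{c:sharp}
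Fix $A_\sigma$ and a homogeneous lattice ideal $J\subset\Lambda$. The equivalence in Theorem~\ref{t:toral}(d) holds for all $A$-homogeneous binomial ideals with $J_0=J$, and all monomials with toral mesoprime, if and only if $J$ is toral and radical.
\end{corollary}

\begin{proof}
One implication is Theorem~\ref{t:toral}(d). Suppose $J$ is not both toral and radical. Extend its character to a character $\chi$ of $K$, with lattice ideal $\pp$. By Theorem~\ref{t:ES}, $J\Lambda_\pp\ne\pp\Lambda_\pp$. So some $f_0=x^a-\chi(a)$, with $a\in K$, lies outside $J\Lambda_\pp$. Apply Theorem~\ref{t:universal} with $m=0$.
\end{proof}

\begin{example}
Let $\sigma$ index $t_0,t_1,t_2$, with the standard grading. Take $J=0$ and $\pp=\<g_1,g_2\>$, where $g_i=t_i/t_0-1$. Apply the construction to $(f_0,f_1)=(g_1,g_1)$ and to $(f_0,f_1)=(g_2,g_1)$. The two ideals have the same classes, the same mesoprime at every monomial, and the same evaluation at every zero of $\pp$. Yet $z$ is essential for the first and not for the second. No criterion built from these data can therefore decide essentiality.

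Taking instead $m=0$ and $f_0=g_1^N$, we get a witness that is not essential, although it passes the test of Theorem~\ref{t:essential}(a) modulo $\pp^N$. So the order required in that theorem is not bounded in terms of $A_\sigma$, the mesoprime and the nilpotency index of $\mm$.
\endrk
\end{example}

\begin{remark}
These examples persist if key witnesses are counted as essential, as in~\cite{KM}. Up to terms, the only aide of $z$ for $y_{E_*}$ is $z_{01}$. The variable attached to the middle form in~\eqref{eq:forms} annihilates $z$ but not $z_{01}$, so $z$ is not a key witness.

On the other hand, they do not affect the decomposition. When $J\Lambda_\pp\ne\pp\Lambda_\pp$, the only classes of level $1$ are those of $z$ and $y_{E_*}z$. By Theorem~\ref{t:socle}, $z$ is then not a prime witness, whether or not it is essential. Corollary~\ref{c:decomposition} omits its component.
\endrk
\end{remark}

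\end{document}
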